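\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{{\mathbf P}^{#1}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Seg}{Seg}

\begin{document}

\title[Fat points below the Segre bound]{Hilbert functions and Betti numbers of fat points below the Segre bound}
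\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Z$ be an arbitrary fat point scheme in $\pr N$. By Segre's bound, proved by Nagel and Trok, $Z$ imposes independent conditions in degree $d$ if every subset of its points spanning a space of dimension $k\geq1$ has total multiplicity at most $kd+1$. We show that imposing this inequality only on the linearly dependent subsets already determines the Hilbert function in degree $d$: it is given by the formula of Fr\"oberg and Iarrobino, even though the conditions may be far from independent. From two degrees higher on, we also give a closed formula for the graded Betti numbers of $I_Z$. These results hold in every characteristic, and they include a short new proof of Segre's bound. In characteristic $0$ we can drop the inequality for collinear subsets too, and still express the Hilbert function explicitly in terms of the matroid of the points and their multiplicities. Examples show that the thresholds cannot be relaxed.
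\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of the Hilbert function and of the minimal free resolution of a fat point scheme $Z=m_1p_1+\cdots+m_sp_s\subset\pr N$ can be read off from the multiplicities and the linear dependencies among the points? Cooper, Harbourne and Teitler \cite{CHT} approached this question by taking successive residuals with respect to hyperplanes. For $N=2$ they obtained explicit bounds, together with combinatorial conditions under which the Hilbert function and the graded Betti numbers are determined exactly. For $N>2$ their bounds are recursive, and their analysis was left open. Here we give combinatorial conditions and closed formulas for every $N$.

The strongest general result of this kind that we know of is Segre's bound. For $T\subseteq E=\{1,\dots,s\}$, let $m(T)=\sum_{i\in T}m_i$, and let $\dim T$ be the dimension of the span of the points $p_i$ with $i\in T$. The bound says that $Z$ imposes independent conditions on forms of degree $d$ provided that
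\begin{equation}\label{eq:segre}
m(T)\leq d\cdot\dim T+1
\end{equation}
for every $T$ with at least two elements (we assume here that $s\geq2$). We write $\Seg(Z)$ for the least such $d$. Catalisano, Trung and Valla \cite{CTV} proved the bound for points in linearly general position. The general case was conjectured by Trung and by Fatabbi and Lorenzini \cite{FL}, and was proved by Nagel and Trok \cite{NT} using a refinement of Edmonds' matroid partition theorem.

Segre's bound says nothing about degrees in which the conditions are dependent, and this happens as soon as $m_i+m_j>d+1$ for two of the points. In such degrees the spans of various subsets lie in the base locus, and the dimension one expects after correcting for them is given by the formula of Fr\"oberg and Iarrobino \cite{I}. For \emph{general} points this formula was studied by Chandler \cite{Ch}, and Brambilla, Dumitrescu and Postinghel \cite{BDP} proved it in a range containing $m(E)\leq Nd$. Complete answers are known for some particular configurations, such as points on a rational normal curve \cite{LPS} and the vertices of a hyperplane arrangement with certain prescribed multiplicities \cite{AP}.

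We assume nothing about the position of the points. Call $T$ \textbf{overloaded in degree $d$} if its points are linearly \emph{dependent} and \eqref{eq:segre} fails. Independent subsets, and in particular pairs, are never overloaded. Let $\sigma(Z)$ be the least integer $d\geq\max_i m_i-1$ in which no subset is overloaded. This number depends only on the matroid and the multiplicities, and it can be much smaller than $\Seg(Z)$. For instance, if $N+2\leq s<2N$ points in linearly general position all have multiplicity $m$, then $\Seg(Z)$ is about $2m$ whereas $\sigma(Z)$ is about $sm/N$.

The proof of our main theorem is completed in \S\ref{sec:betti}.

\begin{mainthm}\label{thm:main}
Let $Z=m_1p_1+\cdots+m_sp_s$ be any fat point scheme in $\pr N$, let $d\geq1$, and put $b_i=\max(d-m_i+1,0)$.
\begin{enumerate}
\item[(a)] If no subset is overloaded in degree $d$, then $\dim (I_Z)_d$ is the coefficient of $z^d$ in
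\[
\frac{\prod_{i=1}^s(1-z^{b_i})}{(1-z)^{N+1}}.
\]
If moreover $m(T)\leq d\cdot\dim T$ for every dependent $T$, then $(I_Z)_d$ is spanned by products of linear forms.
\item[(b)] If $d>\sigma(Z)$, then the ideal generated by $(I_Z)_d$ has a linear resolution. For $j\geq\sigma(Z)+2$ and all $p$, the graded Betti number $\beta_{p,p+j}(I_Z)$ is given by a closed formula (Corollary \ref{cor:betti}) involving only $N$, $p$, $j$ and the multiplicities.
\item[(c)] Suppose that the characteristic is $0$ or greater than $d$. If every subset overloaded in degree $d$ is collinear, then $\dim(I_Z)_d$ is given by a closed formula (Corollary \ref{cor:lines}) involving only $N$, $d$, the multiplicities and the matroid of the points.
\end{enumerate}
\end{mainthm}

Part (a) contains the theorem of Nagel and Trok, which we do not use. For points in linearly general position it shows that the Hilbert function is independent of the points whenever $m(E)\leq Nd+1$. This proves, in those degrees, the conjecture that the rational normal curve gives the least Hilbert function \cite{CG, CEG}. Part (b) extends Francisco's theorem \cite{Fr} that fat points with linearly independent support have componentwise linear ideals. Part (c) is a case of a more general statement, Theorem \ref{thm:additive}, which expresses the deviation from the expected dimension as a sum of local contributions. In \S\ref{sec:optimal} we show that none of the thresholds can be relaxed. In lower degrees we obtain only bounds; in particular we settle neither the full conjecture of \cite{CG, CEG} nor the interpolation problem for general points.

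The method combines two known ideas. The first is that the graded pieces of fat point ideals are weight spaces of sections of symmetric powers of a toric vector bundle; see \cite{GHPS}. The second is that Castelnuovo--Mumford regularity is subadditive for tensor products of vector bundles \cite[\S1.8]{La}. We apply the second idea separately along each coordinate subspace corresponding to a dependent set $T$. A matroid computation (Lemma \ref{lem:reg}) bounds the regularity there by $|T|-\dim T$, and this is exactly what produces \eqref{eq:segre}. That computation is in the spirit of Tchernev's work on matroids and multigraded resolutions \cite{Tc}.

\subsection{The key idea}\label{sec:key}
Let $K$ be a field and let $S=K[y_1,\dots,y_s]$ with its $\ZZ^s$-grading. All $S$-modules and maps will be graded, and tensor products of $S$-modules are over $S$. For $c\in\ZZ^s$ and $T\subseteq E$, put $c(T)=\sum_{i\in T}c_i$ and $S_T=S[y_i^{-1}:i\notin T]$.

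Let $\cN$ be the tensor product over $K$ of the $s$ complexes $K[y_i^{\pm1}]\to K[y_i^{\pm1}]/K[y_i]$, each placed in cohomological degrees $0$ and $1$. Then $\cN$ is a right resolution of $S$. Its term of degree $j$ is $\bigoplus_{|T|=j}N_T$, where $N_T$ is the $S_T$-module with $K$-basis the Laurent monomials $y^c$ such that $c_i<0$ for all $i\in T$.

Suppose that $\cF$ is a family of subsets of $E$ which contains every set lying between two of its members. Then the $N_T$ with $T\in\cF$ form a subquotient complex $\cN_\cF$ of $\cN$. For example, $\cN_{\{T\}}$ is $N_T$ placed in degree $|T|$, and $\cN_\cF$ has a filtration whose quotients are the $\cN_{\{T\}}$ with $T\in\cF$. If $\Delta$ is a simplicial complex on $E$ and $\Delta'$ is the family of its non-faces, we have an exact sequence
\begin{equation}\label{eq:cousin}
0\to\cN_{\Delta'}\to\cN\to\cN_\Delta\to0.
\end{equation}

Let $P=(P_q)_{q\geq0}$ be a bounded complex of free $S$-modules, with $P_q$ in cohomological degree $-q$. We call $P$ \textbf{$\rho$-regular along $T$} if $P\otimes S_T$ is homotopy equivalent to a complex of free $S_T$-modules whose $q$th term has a basis in degrees $c$ with $c(T)\leq\rho+q$. If $P$ is $\rho$-regular and $P'$ is $\rho'$-regular along $T$, then $P\otimes P'$ is $(\rho+\rho')$-regular along $T$.

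\begin{thm}\label{thm:key}
Let $a\in\ZZ^s$, and suppose that $P$ is $\rho(T)$-regular along $T$ for each $T\in\Delta'$. Then
\begin{equation}\label{eq:local}
H^j(P\otimes\cN_{\{T\}})_a=0\qquad\text{for $T\in\Delta'$ and $j>\rho(T)-a(T)$}.
\end{equation}
If $a(T)\geq\rho(T)-1$ for all $T\in\Delta'$, then $H^i(P\otimes\cN_\Delta)_a=0$ for $i>0$. If $a(T)\geq\rho(T)$ for all $T\in\Delta'$, then in addition $H^0(P)_a\to H^0(P\otimes\cN_\Delta)_a$ is surjective.
\end{thm}

\begin{proof}
Since $N_T$ is an $S_T$-module, in \eqref{eq:local} we may replace $P$ by the complex provided by the definition of regularity. A basis element of degree $c$ in its $q$th term contributes $(N_T)_{a-c}$, in cohomological degree $|T|-q$. If this space is nonzero, then $c_i\geq a_i+1$ for all $i\in T$. Thus $\rho(T)+q\geq a(T)+|T|$, that is, $|T|-q\leq\rho(T)-a(T)$. This proves \eqref{eq:local}.

It follows that $H^j(P\otimes\cN_{\Delta'})_a$ vanishes for $j\geq2$ under the first hypothesis, and for $j\geq1$ under the second. The complex $P\otimes\cN$ is quasi-isomorphic to $P$, so it has no cohomology in positive degrees. Now tensor \eqref{eq:cousin} with $P$ and take the long exact sequence.
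\end{proof}

\subsection{Background}\label{sec:background}
From now on $K$ is algebraically closed, $N\geq2$, and $R=K[\pr N]$, with irrelevant ideal $\mm$ and space of linear forms $V=R_1$. The points $p_1,\dots,p_s$ are distinct, the $m_i$ are positive, and $I_Z=\bigcap_iI_{p_i}^{m_i}$. The \textbf{Hilbert function} of $Z$ is $h_Z(d)=\binom{N+d}{N}-\dim(I_Z)_d$. We set $\binom nk=0$ when $n<k$.

A set $T\subseteq E$ has \textbf{rank} $\rk T=\dim T+1$, and is \textbf{independent} if $\rk T=|T|$. From now on $\Delta$ is the complex of independent sets, including $\varnothing$. A dependent set has $\rk T\geq2$ and $|T|-\dim T\geq2$. We write $Z_T=\sum_{i\in T}m_ip_i$, and $V_T\subseteq V$ denotes the space of linear forms vanishing at the $p_i$ with $i\in T$.

The \textbf{graded Betti numbers} of a homogeneous ideal $I$ are $\beta_{p,j}(I)=\dim\Tor_p^R(I,K)_j$, and $\beta_p(I)=\sum_j\beta_{p,j}(I)$. Let $I_{\langle d\rangle}$ be the ideal generated by $I_d$. We will use the following result of Herzog and Hibi \cite[Proposition 1.3]{HH}: if every $I_{\langle d\rangle}$ has a linear resolution, then
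\begin{equation}\label{eq:HH}
\beta_{p,p+j}(I)=\beta_p(I_{\langle j\rangle})-\beta_p(\mm I_{\langle j-1\rangle}).
\end{equation}

We also need three standard complexes. For a module $F$ over a commutative $K$-algebra $A$ and for $n\geq1$, there are functorial complexes
\begin{gather}
0\to\Lambda^nF\to\Lambda^{n-1}F\otimes F\to\cdots\to F\otimes\Sym^{n-1}F\to\Sym^nF\to0,\label{eq:koszul}\\
0\to\Lambda^nF\to\cdots\to\bigoplus_{\substack{k_1+\cdots+k_r=n\\ k_1,\dots,k_r\geq1}}\Lambda^{k_1}F\otimes\cdots\otimes\Lambda^{k_r}F\to\cdots\to F^{\otimes n}\to\Sym^nF\to0.\label{eq:cobar}
\end{gather}
Both are exact, in any characteristic, when $F$ is free of finite rank. The first is a strand of the Koszul complex. The second is a strand of the cobar complex of the exterior coalgebra, and its exactness expresses the fact that exterior algebras are Koszul \cite{Pr}.

For the third, fix $d\geq1$ and put
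\begin{equation}\label{eq:hook}
\Gamma_p(F)=\ker\big(\Lambda^pF\otimes\Sym^dF\to\Lambda^{p-1}F\otimes\Sym^{d+1}F\big),
\end{equation}
so that $\Gamma_0(F)=\Sym^dF$. A linear map $\varphi:F\to A$ acts on the exterior factor by contraction, and this gives a complex
\begin{equation}\label{eq:BE}
\cdots\to\Gamma_2(F)\to\Gamma_1(F)\to\Gamma_0(F)\to A.
\end{equation}
Suppose that $A$ is Noetherian, $F$ is free of finite rank, and $\varphi$ takes a basis to a regular sequence. Then \eqref{eq:BE} is a free resolution of $A/\varphi(F)^d$, by a theorem of Buchsbaum and Eisenbud \cite{BE}.

\section{The Hilbert function}\label{sec:hilbert}

In this section we attach an $S$-module to the points, bound its regularity along each subset, and deduce parts (a) and (c) of Theorem \ref{thm:main}.

\subsection{The module of linear forms}
For $k\geq1$, define a submodule of $\Lambda^kV\otimes_KS$ by
\[
L^k=\bigoplus_{c\geq0}\big(\Lambda^kV_{\{i\,:\,c_i=0\}}\big)\,y^c,
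\]
and put $L=L^1$. Thus a linear form $f$ enters $L$ only after it has been multiplied by $y_i$ for each point $p_i$ at which it does not vanish.

Let $J$ be independent. Choose a basis of $V$ consisting of a basis of $V_J$ together with forms $x_j$ for $j\in J$, where $x_j$ vanishes at the points of $J\setminus\{j\}$ but not at $p_j$. We call such a basis \textbf{adapted to $J$}. Each $V_{J'}$ with $J'\subseteq J$ is spanned by part of this basis. Consequently $L\otimes S_J$ is free, with basis the elements $x_jy_j$ together with the basis of $V_J$. For the same reason the natural map $\Lambda^kL\to L^k$ becomes an isomorphism after tensoring with $S_J$.

To handle dependent sets we use a deletion and contraction argument. Let $W$ be a finite dimensional vector space with a family of linear functionals indexed by a finite set $B$; zero and repeated functionals are allowed. For $J\subseteq B$, let $W_J$ be the common kernel of the functionals indexed by $J$. Let $\cK(W,B)$ be the chain complex with terms
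\[
\cK(W,B)_q=\bigoplus_{J\subseteq B,\ |J|=q}\Lambda^kW_J,
\]
whose differential is the alternating sum of the inclusions $\Lambda^kW_J\subseteq\Lambda^kW_{J\setminus\{j\}}$.

\begin{lem}\label{lem:deletion}
If the functionals span a space of dimension $r$, then $H_q(\cK(W,B))=0$ for $q<r-k$.
\end{lem}

\begin{proof}
We induct on $|B|$, and we may assume that $r>k$.

Suppose first that the functionals are linearly independent. Take a basis of $W$ consisting of dual vectors $w_j$ for $j\in B$ and a basis of $W_B$. A wedge of $k$ basis vectors lies in $\Lambda^kW_J$ exactly when it involves no $w_j$ with $j\in J$. So $\cK(W,B)$ is a direct sum of augmented chain complexes of simplices, each with at least $r-k\geq1$ vertices. Hence it is exact.

Otherwise, choose $e\in B$ whose functional lies in the span of the others. The terms with $e\notin J$ form the subcomplex $\cK(W,B\setminus\{e\})$, whose functionals still span a space of dimension $r$. The quotient is $\cK(W_{\{e\}},B\setminus\{e\})$ with degrees raised by one, and its functionals span a space of dimension at least $r-1$. By induction, neither the subcomplex nor the quotient has homology in degrees below $r-k$.
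\end{proof}

For $T\subseteq E$, put
\[
\rho_k(T)=|T|-\max(\rk T-k,\,0).
\]

\begin{lem}\label{lem:reg}
Every finite free resolution of $L^k$ is $\rho_k(T)$-regular along $T$.
\end{lem}

\begin{proof}
The module $L^k\otimes S_T$ is obtained by flat base change from the corresponding module over $K[y_i:i\in T]$ for the points indexed by $T$. Any two free resolutions are homotopy equivalent. So we may assume that $T=E$, and it suffices to show that $\Tor^S_q(L^k,K)_c\neq0$ implies $c(E)-q\leq\rho_k(E)$.

Compute this group with the Koszul complex on $y_1,\dots,y_s$. It vanishes unless $c\geq0$. If some $c_i\geq2$, then the part of degree $c$ is the mapping cone of an isomorphism given by $y_i$, so it is exact. We may therefore assume that $c$ is the indicator vector of a set $B$. The part of degree $c$ is then $\cK(V_{E\setminus B},B)$, the functionals being evaluation at the points of $B$. These span a space of dimension
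\[
\rk E-\rk(E\setminus B)\ \geq\ \rk E-|E|+|B|.
\]
By Lemma \ref{lem:deletion}, nonzero homology in degree $q$ forces $|B|-q\leq|E|-\rk E+k$. Also $|B|-q\leq|E|$, and the two inequalities together give the result.
\end{proof}

If $T$ is dependent, then $\rho_1(T)=|T|-\dim T\geq2$. Since $\rho_k(T)\leq(|T|-\rk T)+k$, we also have
\begin{equation}\label{eq:rho}
\rho_k(T)\leq k\rho_1(T)\qquad\text{and}\qquad\rho_k(T)\leq|T|.
\end{equation}

\subsection{Degrees with no overloaded subset}\label{sec:vanishing}
Fix $d\geq1$. For the rest of the paper, put
\[
a=(d-m_1,\dots,d-m_s),\qquad b_i=\max(a_i+1,0).
\]
For a dependent set $T$ we then have
\begin{equation}\label{eq:translate}
d\rho_1(T)-a(T)=m(T)-d\cdot\dim T.
\end{equation}
So \eqref{eq:segre} says precisely that $a(T)\geq d\rho_1(T)-1$.

\begin{defn}
A finitely generated $S$-module $M$ is \textbf{admissible} if $M\otimes S_J$ is free for every $J\in\Delta$. For such a module, let $C(M)$ be the complex of finite dimensional vector spaces $(M\otimes\cN_\Delta)_a$. We call $M$ \textbf{acyclic} if $H^iC(M)=0$ for $i>0$.
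\end{defn}

Tensor products of symmetric and exterior powers of $L$ are admissible. The link with fat points is the following.

\begin{lem}\label{lem:euler}
We have $H^0C(\Sym^dL)=(I_Z)_d$, and the Euler characteristic of $C(\Sym^dL)$ is
\[
\lambda(Z,d)=\sum_{J\in\Delta}(-1)^{|J|}\binom{N+d-b(J)}{N}.
\]
\end{lem}

\begin{proof}
Let $J\in\Delta$, and use a basis adapted to $J$. The free module $\Sym^dL\otimes S_J$ has one basis element for each monomial of degree $d$. If $x_j$ has exponent $w_j$ in the monomial, then the basis element has degree $w_j$ in $y_j$ for $j\in J$. So $(\Sym^dL\otimes N_J)_a$ has as a basis the monomials with $w_j\geq b_j$ for all $j\in J$, and there are $\binom{N+d-b(J)}{N}$ of these.

For $J=\varnothing$ we get $R_d$. The map from $R_d$ to the term for $J=\{i\}$ has kernel spanned by the monomials with $w_i\leq d-m_i$. This kernel is $(I_{p_i}^{m_i})_d$.
\end{proof}

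\begin{lem}\label{lem:chase}
Let $0\to M_n\to\cdots\to M_0\to M\to0$ be a complex of admissible modules which becomes exact after tensoring with $S_J$, for each $J\in\Delta$. If $M_0,\dots,M_n$ are acyclic, then $M$ is acyclic and $H^0C(M_0)\to H^0C(M)$ is surjective.
\end{lem}

\begin{proof}
Over $S_J$ the complex is split exact, so it stays exact after tensoring with $N_J$. Thus $0\to C(M_n)\to\cdots\to C(M)\to0$ is an exact sequence of complexes. Break it into short exact sequences. Working from the left, each of the images has no cohomology in positive degrees. The last short exact sequence gives both assertions.
\end{proof}

\begin{prop}\label{prop:products}
The module $M=\Lambda^{k_1}L\otimes\cdots\otimes\Lambda^{k_r}L$ is acyclic if
\[
a(T)\geq\rho_{k_1}(T)+\cdots+\rho_{k_r}(T)-1\qquad\text{for every dependent $T$}.
\]
If $a(T)\geq d\rho_1(T)$ for every dependent $T$, then $(L^{\otimes d})_a\to H^0C(L^{\otimes d})$ is surjective.
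\end{prop}

\begin{proof}
Let $P$ be the tensor product of finite free resolutions of $L^{k_1},\dots,L^{k_r}$. For $J\in\Delta$ these resolutions split over $S_J$, so $P\otimes S_J$ is a split resolution of $M\otimes S_J$. Hence $(P\otimes\cN_\Delta)_a$ is quasi-isomorphic to $C(M)$. By Lemma \ref{lem:reg}, $P$ is $(\rho_{k_1}(T)+\cdots+\rho_{k_r}(T))$-regular along $T$. Both statements now follow from Theorem \ref{thm:key}; for the second, note that $H^0(P)=L^{\otimes d}$ when $r=d$ and all $k_i=1$.
\end{proof}

\begin{thm}\label{thm:hilbert}
If no subset is overloaded in degree $d$, then
\[
\dim(I_Z)_d=\lambda(Z,d)=\sum_{J\subseteq E}(-1)^{|J|}\binom{N+d-b(J)}{N}.
\]
If $m(T)\leq d\cdot\dim T$ for every dependent $T$, then $(I_Z)_d$ is spanned by products of linear forms.
\end{thm}

\begin{proof}
Consider \eqref{eq:cobar} with $F=L$ and $n=d$. It is exact over each $S_J$ with $J\in\Delta$. If $k_1+\cdots+k_r=d$ and $T$ is dependent, then by \eqref{eq:rho} and \eqref{eq:translate},
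\[
\rho_{k_1}(T)+\cdots+\rho_{k_r}(T)\leq d\rho_1(T)\leq a(T)+1.
\]
So all terms to the left of $\Sym^dL$ are acyclic, by Proposition \ref{prop:products}. By Lemma \ref{lem:chase}, $\Sym^dL$ is acyclic, and Lemma \ref{lem:euler} gives $\dim(I_Z)_d=\lambda(Z,d)$. A dependent set $J$ has $b(J)\geq a(J)+|J|\geq2d-1+|J|>d$, so including the dependent sets does not change the sum.

Under the stronger hypothesis, Proposition \ref{prop:products} and Lemma \ref{lem:chase} show that both maps in
\[
(L^{\otimes d})_a\to H^0C(L^{\otimes d})\to H^0C(\Sym^dL)=(I_Z)_d
\]
are surjective. The first space is spanned by tensors $f_1y^{c_1}\otimes\cdots\otimes f_dy^{c_d}$ with $f_i\in V$, and such a tensor maps to $f_1\cdots f_d$.
\end{proof}

\begin{remark}
Suppose that $s\geq2$ and $d\geq\Seg(Z)$. Then $m_i+m_j\leq d+1$ for $i\neq j$, so $b_i+b_j>d$ and only the sets with $|J|\leq1$ contribute. The formula becomes $h_Z(d)=\sum_i\binom{N+m_i-1}{N}=\deg Z$. This is Segre's bound.
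\end{remark}

\subsection{The contribution of overloaded subsets}
The estimate \eqref{eq:local} treats each dependent set separately, so it remains useful when some sets are overloaded. Define the \textbf{excess} of $Z$ in degree $d$ by
\[
\delta(Z,d)=\dim(I_Z)_d-\lambda(Z,d).
\]

\begin{thm}\label{thm:additive}
Suppose that the characteristic is $0$ or greater than $d$. Let $F_1,\dots,F_n\subseteq E$ be sets whose pairwise intersections are independent. If every subset overloaded in degree $d$ is contained in some $F_k$, then
\[
\delta(Z,d)=\delta(Z_{F_1},d)+\cdots+\delta(Z_{F_n},d).
\]
\end{thm}

\begin{proof}
Let $P$ be a finite free resolution of $L$. The symmetric group acts on the complex $P^{\otimes d}$, with the usual signs. Since $d!$ is invertible, the complex $Q$ of coinvariants is a direct summand. It consists of free modules, and $Q\otimes S_J$ is a split resolution of $\Sym^dL\otimes S_J$ for $J\in\Delta$. Applying \eqref{eq:local} to $P^{\otimes d}$ and using \eqref{eq:translate}, we find that
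\begin{equation}\label{eq:light}
H^j(Q\otimes\cN_{\{T\}})_a=0\qquad\text{if $j\geq2$ and $T$ is dependent but not overloaded}.
\end{equation}

For $F\subseteq E$, let $\Delta(F)$ and $\Delta'(F)$ be the families of independent and of dependent subsets of $F$. Put $C_F=(\Sym^dL\otimes\cN_{\Delta(F)})_a$. As in Lemma \ref{lem:euler}, $H^0(C_F)=(I_{Z_F})_d$ and the Euler characteristic of $C_F$ is $\lambda(Z_F,d)$. Thus
\[
\delta(Z_F,d)=\sum_{i\geq1}(-1)^{i+1}\dim H^i(C_F).
\]
The complex formed by all the $N_T$ with $T\subseteq F$ is a resolution of $S_F$, so its tensor product with $Q$ has no cohomology in positive degrees. The analogue of \eqref{eq:cousin} therefore gives $H^i(C_F)\cong H^{i+1}(Q\otimes\cN_{\Delta'(F)})_a$ for $i\geq1$. Hence
\begin{equation}\label{eq:excess}
\delta(Z_F,d)=\sum_{j\geq2}(-1)^{j}\dim H^j(Q\otimes\cN_{\Delta'(F)})_a.
\end{equation}

Let $\cF$ be the family of dependent sets contained in no $F_k$. If $k\neq l$, no member of $\Delta'(F_k)$ is contained in a member of $\Delta'(F_l)$, because $F_k\cap F_l$ is independent. So there is an exact sequence of complexes
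\[
0\to\cN_\cF\to\cN_{\Delta'}\to\bigoplus_{k=1}^n\cN_{\Delta'(F_k)}\to0.
\]
No member of $\cF$ is overloaded, so \eqref{eq:light} gives $H^j(Q\otimes\cN_\cF)_a=0$ for $j\geq2$. Consequently
\[
H^j(Q\otimes\cN_{\Delta'})_a\cong\bigoplus_{k=1}^nH^j(Q\otimes\cN_{\Delta'(F_k)})_a\qquad\text{for $j\geq2$},
\]
and the theorem follows from \eqref{eq:excess}.
\end{proof}

\begin{cor}\label{cor:lines}
Suppose that the characteristic is $0$ or greater than $d$, and that every subset overloaded in degree $d$ is collinear. For a line $\ell$, put $Z_\ell=\sum_{p_i\in\ell}m_ip_i$ and
\[
e_\ell=\sum_{j=0}^d\binom{j+N-2}{N-2}\max\Big(0,\ d-j+1-\sum_{p_i\in\ell}\max(m_i-j,0)\Big).
\]
Then
\[
\dim(I_Z)_d=\lambda(Z,d)+\sum_\ell\big(e_\ell-\lambda(Z_\ell,d)\big),
\]
where $\ell$ runs over the lines containing at least three of the points.
\end{cor}

\begin{proof}
Two lines share at most one point, so Theorem \ref{thm:additive} applies to the sets of points on these lines. It remains to see that $\dim(I_{Z_\ell})_d=e_\ell$. Choose coordinates in which $\ell$ is given by $x_2=\cdots=x_N=0$. A form of degree $d$ lies in $I_{Z_\ell}$ if and only if, for each monomial of degree $j$ in $x_2,\dots,x_N$, its coefficient vanishes to order at least $m_i-j$ at each $p_i\in\ell$. That coefficient is a binary form of degree $d-j$, and counting gives $e_\ell$.
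\end{proof}

\subsection{Optimality}\label{sec:optimal}
Reduced schemes already show that the numerical hypotheses of Theorem \ref{thm:main} cannot be weakened.

\begin{example}
Let $d\geq2$, and let $Z$ consist of $Nd+2$ reduced points of $\pr N$ in linearly general position. The only set overloaded in degree $d$ is $E$, and it violates \eqref{eq:segre} by one. For general points $h_Z(d)=Nd+2$, whereas for points on a rational normal curve $h_Z(d)=Nd+1$. So in every dimension $k\geq2$, replacing $kd+1$ by $kd+2$ in \eqref{eq:segre} admits schemes whose Hilbert function is not determined by the matroid and the multiplicities. In particular, lines cannot be replaced by planes in Theorem \ref{thm:main}(c).
\end{example}

\begin{example}
Five points on a smooth conic have no subset overloaded in degree $2$, but the conic is not a product of linear forms. Thus the second assertion of Theorem \ref{thm:main}(a) needs its stronger hypothesis.
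\end{example}

\begin{example}
Let $Z$ consist of seven reduced points of $\pr2$, no three collinear, so that $\sigma(Z)=3$. If the points are general, then $I_Z$ is generated by three cubics. If they lie on a conic, then $(I_Z)_3$ consists of multiples of the conic, and $I_Z$ has two minimal generators of degree $4$. So the matroid does not determine $\beta_{p,p+j}(I_Z)$ for $j=\sigma(Z)+1$.
\end{example}

\begin{remark}
In any degree one can lower multiplicities until no subset is overloaded. If $Z'\subseteq Z$ is the resulting scheme, then $h_{Z'}(d)\leq h_Z(d)\leq h_{Z'}(d)+\deg Z-\deg Z'$, and Theorem \ref{thm:hilbert} makes both bounds explicit.
\end{remark}

\section{Graded Betti numbers}\label{sec:betti}

We now apply the same vanishing argument to the terms of the complex \eqref{eq:BE}. The characteristic is again arbitrary.

\subsection{Linear resolutions}
Assume that $d>\sigma(Z)$. Then $a_i\geq0$ and $b_i=d-m_i+1\geq1$ for all $i$. No subset is overloaded in degree $d-1$, which means that
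\begin{equation}\label{eq:slack}
a(T)\geq|T|+(d-1)\rho_1(T)-1\qquad\text{for every dependent $T$}.
\end{equation}
Write $\Gamma_p=\Gamma_p(L)$, as in \eqref{eq:hook}. These modules are admissible, since their formation commutes with localization.

\begin{lem}\label{lem:hooks}
If $d>\sigma(Z)$, then $\Gamma_p$ is acyclic for every $p\geq0$.
\end{lem}

\begin{proof}
By \eqref{eq:koszul}, the complex
\[
0\to\Lambda^{p+d}L\to\cdots\to\Lambda^{p+2}L\otimes\Sym^{d-2}L\to\Lambda^{p+1}L\otimes\Sym^{d-1}L\to\Gamma_p\to0
\]
is exact over each $S_J$ with $J\in\Delta$. By Lemma \ref{lem:chase}, it is enough to show that $\Lambda^kL\otimes\Sym^nL$ is acyclic for $k\geq1$ and $0\leq n\leq d-1$. Using \eqref{eq:cobar} and Lemma \ref{lem:chase} again, we reduce to the modules
\[
\Lambda^kL\otimes\Lambda^{k_1}L\otimes\cdots\otimes\Lambda^{k_r}L\qquad\text{with $r\geq0$ and $k_1+\cdots+k_r\leq d-1$}.
\]
By \eqref{eq:rho} we have $\rho_k(T)+\sum_i\rho_{k_i}(T)\leq|T|+(d-1)\rho_1(T)$ for dependent $T$. So these modules are acyclic by \eqref{eq:slack} and Proposition \ref{prop:products}.
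\end{proof}

\begin{defn}\label{def:B}
For $d\geq\max_im_i$, let $B_p(d)$ be the coefficient of $z^{d+p}u^p$ in the power series
\[
\frac1{1+u}\left(\frac{1+uz}{1-z}\right)^{N+1}\prod_{i=1}^s\left(1-z^{d-m_i+1}\,\frac{1+u}{1+uz}\right).
\]
\end{defn}

\begin{thm}\label{thm:linear}
If $d>\sigma(Z)$, then $(I_Z)_{\langle d\rangle}$ has a linear resolution, whose $p$th term is $R(-d-p)^{B_p(d)}$.
\end{thm}

\begin{proof}
Let $A=R\otimes_KS$. The inclusion $L\subseteq V\otimes_KS$ gives an $A$-linear map $\varphi:R\otimes_KL\to A$. Let $G$ be the corresponding complex \eqref{eq:BE}, so that $G_{-1}=R\otimes_KS$ and $G_p=R\otimes_K\Gamma_p$ for $p\geq0$. Its differentials are $R$-linear and preserve the $\ZZ^s$-grading. They also preserve the grading by degree in $R$ if we place $\Gamma_p$ in degree $d+p$.

Let $J\in\Delta$. Over $S_J$, the map $\varphi$ takes a basis to the elements $x_jy_j$ for $j\in J$ together with a basis of $V_J$. These form a regular sequence in $R\otimes_KS_J$. Hence $G\otimes S_J$ is a resolution, by free $S_J$-modules, of its homology $M$ in degree $-1$. The module $N_J$ has a flat resolution of length $|J|$ over $S_J$, obtained by tensoring the complexes $K[y_j]\to K[y_j^{\pm1}]$ for $j\in J$. Therefore
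\[
H_p(G\otimes N_J)=\Tor_{p+1}^{S_J}(M,N_J)=0\qquad\text{for $p\geq|J|$}.
\]
In the total complex of $G\otimes\cN_\Delta$, the term $G_p\otimes N_J$ has cohomological degree $|J|-p$. So this total complex has no cohomology in degrees $\leq0$.

On the other hand, each $\Gamma_p$ is acyclic by Lemma \ref{lem:hooks}. Since $a\geq0$, the complex $C(S)$ is just $K$ in degree $0$. So the part of degree $a$ of the total complex is quasi-isomorphic to
\[
\cdots\to R\otimes_KH^0C(\Gamma_1)\to R\otimes_KH^0C(\Gamma_0)\to R,
\]
with $R$ in cohomological degree $1$. This complex is therefore exact except at $R$. By Lemma \ref{lem:euler} we have $H^0C(\Gamma_0)=(I_Z)_d$, and the last map is multiplication. We have thus found a linear free resolution of $(I_Z)_{\langle d\rangle}$.

Its $p$th term has rank equal to the Euler characteristic $\chi(C(\Gamma_p))$. By \eqref{eq:koszul},
\[
\chi(C(\Gamma_p))=\sum_{q=0}^p(-1)^{p-q}\,\chi\big(C(\Lambda^qL\otimes\Sym^{d+p-q}L)\big).
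\]
As in Lemma \ref{lem:euler}, for $J\in\Delta$ the space $(\Lambda^qL\otimes\Sym^{n-q}L\otimes N_J)_a$ has as a basis those monomials of $\Lambda^qV\otimes\Sym^{n-q}V$ in which each $x_j$ with $j\in J$ occurs at least $b_j$ times in total. Its dimension is therefore the coefficient of $z^nu^q$ in
\[
\Phi_J=\left(\frac{1+uz}{1-z}\right)^{N+1-|J|}\prod_{j\in J}\frac{z^{b_j}(1+u)}{1-z}.
\]
So $\chi(C(\Gamma_p))$ is the coefficient of $z^{d+p}u^p$ in $\sum_{J\in\Delta}(-1)^{|J|}\Phi_J/(1+u)$.

Finally, let $J$ be dependent, and define $\Phi_J$ by the same formula. Every monomial $z^nu^q$ of $\Phi_J/(1+u)$ has $n-q\geq b(J)-|J|+1=a(J)+1$, which exceeds $d$ by \eqref{eq:slack}. So we may extend the sum over all $J\subseteq E$, and it then becomes the series of Definition \ref{def:B}.
\end{proof}

\subsection{The Betti numbers of the ideal}

\begin{cor}\label{cor:betti}
For $j\geq\sigma(Z)+2$ and $p\geq0$,
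\[
\beta_{p,p+j}(I_Z)=B_p(j)+B_{p+1}(j-1)-\binom{N+1}{p+1}B_0(j-1).
\]
\end{cor}

\begin{proof}
Computing $\Tor$ with the Koszul complex shows that $\beta_{p,p+j}$ depends only on the components of degrees $j-1$, $j$ and $j+1$. So we may replace $I_Z$ by its truncation $I=(I_Z)_{\geq\sigma(Z)+1}$. By Theorem \ref{thm:linear}, formula \eqref{eq:HH} applies to $I$.

Put $I'=I_{\langle j-1\rangle}$. Both $I'$ and its truncation $\mm I'$ have linear resolutions. Hence the sequence $0\to\mm I'\to I'\to I'/\mm I'\to0$ gives an exact sequence
\[
0\to\Tor_{p+1}^R(I',K)\to\Tor_{p+1}^R(I'/\mm I',K)\to\Tor_p^R(\mm I',K)\to0.
\]
It follows that $\beta_p(\mm I')=\binom{N+1}{p+1}B_0(j-1)-B_{p+1}(j-1)$. Substitute this into \eqref{eq:HH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem \ref{thm:hilbert}, since the sum there is the stated coefficient. Part (b) is Theorem \ref{thm:linear} together with Corollary \ref{cor:betti}, and part (c) is Corollary \ref{cor:lines}.
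\end{proof}

\section{Applications and Examples}

\subsection{Linearly general position}
If the points are in linearly general position, then every dependent subset spans $\pr N$. Only one inequality then has to be checked.

\begin{cor}\label{cor:lgp}
Let $Z$ and $Z'$ be fat point schemes in $\pr N$ with the same multiplicities $m_1,\dots,m_s$, each supported in linearly general position. If $m_1+\cdots+m_s\leq Nd+1$, then $h_Z(d)=h_{Z'}(d)$. If also $d\geq\max_im_i-1$, then $\beta_{p,p+j}(I_Z)=\beta_{p,p+j}(I_{Z'})$ for all $p$ and all $j\geq d+2$.
\end{cor}

Taking $Z'$ on a rational normal curve, we see that the inequality $h_Z(d)\geq h_{Z'}(d)$ conjectured in \cite{CG, CEG} holds, with equality, in these degrees.

\begin{example}
Take any $20$ points of $\pr{16}$ in linearly general position, each with multiplicity $16$. The conditions become independent only in degree $\Seg(Z)=31$, but $\sigma(Z)=20$. So we know $h_Z(d)$ for all $d\geq20$. For instance,
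\[
\dim(I_Z)_{20}=\binom{36}{16}-20\binom{31}{16}+190\binom{26}{16}-1140\binom{21}{16}+4845.
\]
The last three terms account for the lines, planes and $3$-spaces spanned by the points. We also know $\beta_{p,p+j}(I_Z)$ for all $j\geq22$.
\end{example}

\subsection{Powers of linear forms}
Suppose that the characteristic is $0$, and let $f_i$ be the linear form dual to $p_i$. For $1\leq b_i\leq d$, the quotient of the polynomial ring by $(f_1^{b_1},\dots,f_s^{b_s})$ has the same dimension in degree $d$ as $(I_Z)_d$, where $m_i=d-b_i+1$ \cite{EI}. By \eqref{eq:translate}, Theorem \ref{thm:hilbert} takes the following form.

\begin{cor}
Let $f_1,\dots,f_s\in R$ be pairwise non-proportional linear forms, in characteristic $0$, and let $1\leq b_i\leq d$. Suppose that
\[
\sum_{i\in T}(b_i-1)\geq(|T|-\rk T+1)\,d-1
\]
for every linearly dependent subset $T$ of the forms. Then the Hilbert function of $R/(f_1^{b_1},\dots,f_s^{b_s})$ in degree $d$ is the coefficient of $z^d$ in $\prod_i(1-z^{b_i})/(1-z)^{N+1}$.
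\end{cor}

\subsection{Configurations with many dependencies}

\begin{example}
The $15$ edges $uv$ of the Petersen graph give points $[e_u-e_v]$ of $\pr8$, the projectivization of the subspace of $K^{10}$ on which the coordinates sum to zero. Give each point multiplicity $m$. The edges of a connected subgraph on $v$ vertices have rank $v-1$. Since the graph has girth $5$, a connected subgraph containing a cycle has $v\geq5$, and it has at most $5,6,8,10,12,15$ edges for $v=5,6,\dots,10$ respectively. Summing over components, we get $|T|\leq\frac{15}{8}\dim T$ for every dependent $T$. So for $8d\geq15m$ no subset is overloaded, and
\[
h_Z(d)=15\binom{m+7}{8}-105\binom{2m-d+6}{8}.
\]
\end{example}

\begin{example}
In characteristic $0$, take four lines in $\pr5$, any three of which span $\pr5$. Choose any $t\geq3$ points on each line, all of multiplicity $m$, and suppose that $5d\geq4tm$. Consider a non-collinear dependent set $T$.
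\begin{itemize}
\item If its span is $\pr5$, then $m(T)\leq4tm\leq5d$.
\item If its span contains exactly two of the lines, then either $\dim T=3$ and $m(T)\leq2tm$, or $\dim T=4$ and $m(T)\leq(2t+2)m$.
\item If its span contains exactly one of the lines, then either $\dim T=2$ and $m(T)\leq(t+1)m$, or $\dim T\geq3$ and $m(T)\leq(t+3)m$.
\item If its span contains none of the lines, then $m(T)\leq4m$.
\end{itemize}
In each case \eqref{eq:segre} holds. So Corollary \ref{cor:lines} applies, although all four lines are overloaded when $d\leq tm-2$. Wherever the points lie on the lines, it gives
\[
h_Z(d)=4t\binom{m+4}{5}-4\sum_{j=0}^{m-1}\binom{j+3}{3}\max\big(0,\ t(m-j)-(d-j+1)\big).
\]
\end{example}

\end{document}
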